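\documentclass[leqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\Ob}{\overline{\Omega}}

\title[Translators of flows by powers of the Gauss curvature]{Sharp height estimates and optimal regularity for translators of flows by powers of the Gauss curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine, up to a constant factor, the height of the translator of the $\alpha$-Gauss curvature flow over an arbitrary bounded convex domain $\Omega\subset\R^n$, for all $n\ge2$ and $\alpha>\frac12$. This gives a necessary and sufficient condition of Wiener type for the translator to touch its asymptotic cylinder above a given point of $\bd\Omega$. In particular, every facet of $\Omega$ carries a flat side. We also find the optimal H\"older regularity. With $\kappa=n-\frac1\alpha$, translators are $C^{1,\frac2\kappa-1}_{\rm loc}$ if $1\le\kappa<2$, they are $C^1$ and in general not $C^{1,\gamma}$ if $\kappa=2$, and they can have edges if $\kappa>2$.
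\end{abstract}

\maketitle

\section{Introduction}

A family of complete convex hypersurfaces in $\R^{n+1}$ moves by the $\alpha$-Gauss curvature flow if its velocity is $K^\alpha\vec n$, where $K$ is the Gauss curvature and $\vec n$ is the inner unit normal. A hypersurface $\Sigma$ is a \emph{translator} in the direction $e_{n+1}$ if $K^\alpha$ is a positive multiple of $\langle\vec n,e_{n+1}\rangle$. Throughout the paper $n\geq2$, $\alpha>\frac12$, and
\[
\beta=2-\frac1\alpha\in(0,2),\qquad \kappa=n-\frac1\alpha=n-2+\beta .
\]
In this range a translator bounds the epigraph of a convex function $u$ on a bounded open convex set $\Omega\subset\R^n$, and
\begin{equation}\label{eq:main}
\det D^2u=\mu\,(1+|Du|^2)^{\frac{n+\beta}2}\quad\text{in }\Omega,\qquad Du(\Omega)=\R^n,
\end{equation}
where $\mu=|\Omega|^{-1}\int_{\R^n}(1+|p|^2)^{-\frac{n+\beta}2}dp$. The solutions were classified in \cite{U88,U98}.

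\begin{theorem}[Urbas]\label{thm:Urbas}
For every bounded open convex $\Omega\subset\R^n$, problem \eqref{eq:main} has a convex generalized solution, which is unique up to an additive constant.
\end{theorem}

The solution is smooth in $\Omega$, see Remark \ref{rmk:smooth}. We normalize $\min u=0$, choose the origin inside $\Omega$, and fix $\rho>0$ with $B_\rho(0)\subset\Omega\subset B_{1/\rho}(0)$. For $z\in\bd\Omega$ we put
\[
z(s)=(1-s)z,\qquad u(z)=\lim_{s\to0^+}u(z(s))\in[0,+\infty].
\]
The translator $\Sigma$ consists of the graph of $u$ over $\Omega$ and of the \emph{contact set}, which is the union of the half-lines $\{z\}\times[u(z),\infty)$ over those $z\in\bd\Omega$ with $u(z)<\infty$.

Theorem \ref{thm:Urbas} does not say where the contact set lies, or how smooth $\Sigma$ is along it. For $n=2$ and $\alpha=1$, Urbas \cite{U98} showed that there is no contact when $\Omega$ is uniformly convex. In the same case, K. Choi, Daskalopoulos and Lee \cite{CDL} proved that $\Sigma$ is always $C^{1,1}_{\rm loc}$ and that $u$ is finite on every open segment in $\bd\Omega$. This confirmed Hamilton's conjecture that the translator over a square has flat sides. They indicated that their argument produces flat sides in higher dimensions under a symmetry assumption, and left the general case open.

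We answer both questions for all $n$, $\alpha$ and $\Omega$. The answer to the first is expressed through the centered Macbeath regions \cite{Mac}
\[
M(x)=\{\xi\in\R^n: x+\xi\in\Omega,\ x-\xi\in\Omega\},\qquad x\in\Omega .
\]
Let $G(x)$ be the positive definite matrix for which $\{\xi:G(x)\xi\cdot\xi<1\}$ is the ellipsoid of largest volume in $M(x)$. Given $z\in\bd\Omega$, set $s_j=2^{-j}$, $z_j=z(s_j)$ and $G_j=G(z_j)$. We define positive numbers $R_0,R_1,\dots$ successively by
\begin{equation}\label{eq:rec}
R_j^{\,n+\beta}=\det\Big(\sum_{i=0}^j s_iR_iG_i\Big).
\end{equation}
There is exactly one such $R_j$, since the right side divided by the left side decreases strictly from $+\infty$ to $0$ as $R_j$ increases. The sequence is computed from the shape of $\Omega$ alone.

\begin{theorem}[Height of the translator]\label{thm:height}
There is a constant $C=C(n,\alpha,\rho)$ such that, for all $z\in\bd\Omega$ and $N\geq0$,
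\[
C^{-1}\sum_{j=0}^N2^{-j}R_j\le 1+u(z_N)\le C\sum_{j=0}^N2^{-j}R_j .
\]
In particular, $\Sigma$ touches the cylinder $\bd\Omega\times\R$ above $z$ if and only if $\sum_{j}2^{-j}R_j<\infty$.
\end{theorem}

In many cases the recursion can be eliminated. Let
\[
a(s)=\bigg(\frac{s^{n+\beta}}{|M(z(s))|^2}\bigg)^{\frac1\beta},\qquad k_*=\Big\lfloor\frac{n-\beta}2\Big\rfloor,\qquad \theta=\frac\beta{\beta+k_*}.
\]

\begin{theorem}[Contact set]\label{thm:contact}
There is $C=C(n,\alpha,\rho)$ such that, for all $z\in\bd\Omega$ and $0\le s\le\frac12$,
\begin{equation}\label{eq:wiener}
C^{-1}\int_s^1a(\sigma)\frac{d\sigma}\sigma\le1+u(z(s))\le C\bigg(\int_s^1a(\sigma)^\theta\,\frac{d\sigma}\sigma\bigg)^{\frac1\theta}.
\end{equation}
Here $\theta=1$ if $n=2$, or if $n=3$ and $\alpha>1$. Moreover, the following hold.
\begin{enumerate}[\rm(i)]
\item Let $n=2$. Fix a supporting line of $\Omega$ at $z$, and let $2w(\sigma)$ be the length of the longest open segment in $\Omega$ which is parallel to it and centered at $z(\sigma)$. Then $1+u(z(s))$ is comparable to $\int_s^1w^{-2/\beta}d\sigma$, uniformly in $z$. Thus, for $\alpha=1$,
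\[
u(z)<\infty\quad\Longleftrightarrow\quad\int_0^1\frac{d\sigma}{w(\sigma)^2}<\infty .
\]
\item If $z$ lies in the relative interior of a $k$-dimensional convex subset of $\bd\Omega$ and $2k>n-\beta$, then $u(z)<\infty$. This always applies to a facet, that is, to $k=n-1$, and in that case $u(z)=\lim_{x\to z}u(x)$.
\item If $\Omega$ is a polytope and $z$ lies in the relative interior of a $k$-dimensional face, then $u(z)<\infty$ if and only if $2k>n-\beta$. As $s\to0$, the height $u(z(s))$ is comparable to $s^{1-\frac{n-2k}\beta}$ if $2k<n-\beta$, and to $|\log s|^{k+1}$ if $2k=n-\beta$.
\end{enumerate}
\end{theorem}

Here are three examples with $\alpha=1$. Over the square $(-1,1)^2$, the boundary of a flat side has height $u(x,-1)$ comparable to $(1-|x|)^{-1}$ near the corners. Over the strictly convex analytic domain $\{x^4+y^4<1\}$, the contact set consists of exactly four half-lines. Over the cube in $\R^3$, the function $u$ is finite on the open facets, and it grows like $\log^2s$ at the edges and like $s^{-2}$ at the vertices.

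Our third theorem concerns the regularity of $\Sigma$ across the contact set.

\begin{theorem}[Optimal regularity]\label{thm:reg}
Let $\Sigma$ be the translator over a bounded open convex set $\Omega\subset\R^n$.
\begin{enumerate}[\rm(i)]
\item If $\kappa<1$, then $\Sigma$ is of class $C^2$.
\item If $1\le\kappa<2$, then $\Sigma$ is of class $C^{1,\frac2\kappa-1}_{\rm loc}$. If $\kappa=2$, then $\Sigma$ is of class $C^1$.
\item If $1<\kappa\le2$ and $\gamma>\frac2\kappa-1$, there is a domain for which $\Sigma$ is not $C^{1,\gamma}_{\rm loc}$. If $\kappa>2$ and $\Omega$ is any polytope, then $\Sigma$ is not $C^1$.
\item Let $\kappa\geq1$, and let $z$ lie in the relative interior of a facet of $\Omega$. Then $\Sigma$ is $C^{1,\frac1\kappa}$ near every point of $\{z\}\times[u(z),\infty)$. If $\kappa>1$, no larger exponent is valid in any neighborhood of $(z,u(z))$.
\end{enumerate}
\end{theorem}

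The main theorem of \cite{CDL} is the case $n=2$, $\alpha=1$ of Theorem \ref{thm:contact}(ii) and Theorem \ref{thm:reg}(ii). That case is $\kappa=1$, and it is shown in \cite{CDL} that $C^{1,1}$ is then optimal. For surfaces with $\alpha>1$ our exponent is $\frac1{2\alpha-1}$, and for $n=3$, $\alpha<1$ it is $\frac{1-\alpha}{3\alpha-1}$. For the classical Gauss curvature flow, flat sides over facets are attached with regularity exactly $C^{1,\frac1{n-1}}$, while edges occur as soon as $n\geq4$.

\medskip

Flat sides of closed solutions were first studied by Hamilton \cite{Ham}. The regularity of their interface, for nondegenerate initial data, was established in \cite{DH,DL,KLR} for surfaces and by Huang, Wang and Zhou \cite{HWZ} in higher dimensions. Andrews \cite{An} proved $C^{1,1}$ regularity for $n=2$, $\alpha=1$. The work closest to Theorem \ref{thm:reg} is that of Daskalopoulos and Savin \cite{DS} on parabolic Monge--Amp\`ere equations. They discovered the threshold $\alpha=\frac1{n-2}$, which is $\kappa=2$. They proved $C^{1,\gamma}$ estimates with an unspecified $\gamma>0$ below it and $C^1$ estimates at it, and they showed that edges can persist above it. They also recorded the exponent $\frac1\kappa$ of radially symmetric flat sides. So the threshold is not new. What we add for translators is the sharp exponents, the regularity at arbitrary facets, and the actual occurrence of edges.

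B. Choi, K. Choi and Daskalopoulos proved that translators describe the long time behavior of noncompact flows in a cylinder when $\alpha\geq 1$ \cite{CCD1}. For $\alpha=1$ they constructed a compact ancient solution asymptotic to $\Omega\times\R$ and proved its uniqueness \cite{CCD2}, assuming that $\bd\Omega$ is $C^{1,1}$. By \cite[Remark 1.5]{CCD2}, this assumption serves only to ensure that $\int_\Omega u<\infty$. Theorem \ref{thm:volume} below proves this for every $\Omega$, so the assumption can be removed.

\smallskip
\noindent{\em Discussion of the proof.}
At a large gradient, the two sides of \eqref{eq:main} are homogeneous in $u$ of the different degrees $n$ and $n+\beta$. It is therefore enough to construct barriers which satisfy the equation up to a constant factor. One should think of $R_j$ as the slope of the barrier at $z_j$. The $i$-th dyadic scale raises the height by $s_iR_i$ and adds $s_iR_iG_i$ to the Hessian at all later scales. Equation \eqref{eq:main} then becomes \eqref{eq:rec}. The accumulation over scales cannot be neglected: it causes the power $k+1$ of the logarithm in Theorem \ref{thm:contact}(iii). The form of the result is analogous to the potential estimates of Kilpel\"ainen and Mal\'y \cite{KM} and to Labutin's Wiener test for large solutions \cite{Lab}, although we do not use their methods.

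For the regularity, we bound the principal curvatures from \emph{below} by comparing the support function with the average of two of its translates. The use of second differences is borrowed from Caffarelli's contraction theorem \cite{C00}. The equation turns the lower bound into an upper bound, which degenerates at the contact set when $\kappa>1$. We integrate it along a segment of normals that is tilted away from the horizontal by a suitable amount.

\smallskip
\noindent{\em Outline of the paper.}
Section 2 fixes the notation. Section 3 contains the curvature bounds and the resulting H\"older estimates. In Section 4, which is independent of Section 3, we construct the barriers and prove Theorem \ref{thm:height}. In Section 5 we prove Theorem \ref{thm:contact}, complete the proof of Theorem \ref{thm:reg}, and bound the volume under the graph.

\section{Notation}

The letters $c,C$ denote positive constants which depend only on $n,\alpha,\rho$, unless we say otherwise. We write $A\approx B$ for $cB\le A\le CB$, both for numbers and for symmetric matrices. We identify a symmetric matrix with its quadratic form.

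\begin{remark}[Interior smoothness]\label{rmk:smooth}
We recall the standard argument. The Legendre transform $v$ of $u$ is finite on $\R^n$, and its subgradients lie in $\Ob$. Since $\Omega$ is convex, $v$ is an Alexandrov solution of
\begin{equation}\label{eq:dual}
\det D^2v=\mu^{-1}(1+|p|^2)^{-\frac{n+\beta}2}\quad\text{in }\R^n,
\end{equation}
as in \cite{C92}. If $v$ agreed with a supporting affine function at more than one point, the coincidence set would have no extreme point \cite{C90a}, and so it would contain a line. All subgradients of $v$ would then lie in a hyperplane, contrary to \eqref{eq:dual}. Thus $v$ is strictly convex, and it is smooth by \cite{C90b} and Schauder theory. Hence $Dv:\R^n\to\Omega$ is a diffeomorphism with inverse $Du$.

The extension of $u$ to $\Ob$ given in the introduction is the lower semicontinuous one. It has \emph{no subgradient at any $z\in\bd\Omega$}, since a subgradient $p$ would give $z=Dv(p)\in\Omega$.
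\end{remark}

\begin{notation}[For Sections 3 and 5]\label{not:support}\leavevmode
\begin{enumerate}
\item $E$ is the closed epigraph of $u$, so that $\Sigma=\bd E$ and $E\subset\Ob\times[0,\infty)$. The \emph{height} of a point is its last coordinate.
\item We write outer unit normals of $E$ as $\nu=(p,-t)$ with $t\geq0$. On the graph over $\Omega$ we have $t=(1+|Du|^2)^{-1/2}$ and $K=\mu t^{1/\alpha}$. By Remark \ref{rmk:smooth}, the normals at a contact point above $z$ are exactly the vectors $(p,0)$, where $p$ is an outer unit normal of $\Omega$ at $z$.
\item $S(\nu)=\sup_{X\in E}X\cdot\nu$ is the support function, defined for all vectors $\nu=(p,-t)$ with $t\geq0$. For $t>0$ we have $S(p,-t)=t\,v(p/t)$, and $DS(\nu)$ is the point of $\Sigma$ with normal $\nu/|\nu|$. The eigenvalues of $|\nu|D^2S(\nu)$ on $\nu^\perp$ are the reciprocals of the principal curvatures $\lambda_1,\dots,\lambda_n$ at that point.
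\end{enumerate}
\end{notation}

\begin{notation}[For Sections 4 and 5]\label{not:norms}
Fix $z\in\bd\Omega$.
\begin{enumerate}
\item $d(x)$ is the distance from $x$ to $\bd\Omega$, and $|\xi|_x$ is the norm with open unit ball $M(x)$. By John's theorem,
\[
|\xi|_x^2\le G(x)\xi\cdot\xi\le n|\xi|_x^2,\qquad \det G(x)\approx|M(x)|^{-2}.
\]
\item $L$ is a linear function with $L(z)=1$ and $L<1$ on $\Omega$, and $T=\ker L$. Note that $\rho\le|DL|\le\rho^{-1}$.
\item $\|\xi\|_s=\max\{|\xi|_{z(s)},|\xi|_{z(1)}\}$ for $0<s\le1$, and $\|\xi\|_s=\|\xi\|_1$ for $s\geq1$. Here $z(1)$ is the origin.
\item $\omega_j=s_jR_j$, $\ W_N=\sum_{j\le N}\omega_j$, and $A_j=\sum_{i\le j}\omega_iG_i$. Thus $\det A_j=R_j^{n+\beta}$.
\item $q=2n/\beta$, so that $q>1$ and $n(q+2)=(n+\beta)q$.
\end{enumerate}
\end{notation}

\section{Curvature bounds and H\"older regularity}

In this section the constants may also depend on $\Omega$.

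\begin{theorem}[Curvature bounds]\label{thm:curv}
On the graph of $u$ over $\Omega$, the principal curvatures satisfy
\[
\frac{c\,t}{1+u}\le\lambda_i\le C(1+u)^{n-1}\,t^{1-\kappa}.
\]
\end{theorem}

\begin{proof}
For $\nu=(p,-t)$ with $t>0$, equation \eqref{eq:dual} gives
\[
\Phi(\nu):=\big(\det D_p^2S(\nu)\big)^{\frac1n}=\mu^{-\frac1n}\,t^{\frac\beta n}\,|\nu|^{-\frac{n+\beta}n}.
\]
From now on let $\nu=(p,-1)$. There is $r_0=r_0(n,\beta)$ such that, at $\nu$,
\[
\bd_t\log\Phi=\frac\beta n-\frac{n+\beta}{n(1+|p|^2)}\geq\frac\beta{2n}\qquad\text{if }|p|\geq r_0 .
\]
Also $|D^2\Phi|\le C\Phi(\nu)$ on $B_{1/2}(\nu)$. Given a unit vector $\zeta\in\R^{n+1}$, a constant $B\geq4$ and $0<h<1/B$, define
\[
\nu_\pm=\nu\pm h\zeta-Bh^2e_{n+1},\qquad v_h(p)=\tfrac12\big(S(\nu_+)+S(\nu_-)\big).
\]
The function $v_h$ is smooth and convex on $\R^n$. Its gradient takes values in $\Omega$, because $\Omega$ is convex. For $|p|\geq r_0$, the concavity of $\det^{1/n}$ and Taylor's formula give
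\[
(\det D^2v_h)^{\frac1n}\geq\tfrac12\big(\Phi(\nu_+)+\Phi(\nu_-)\big)\geq\Phi(\nu)\Big(1+\frac{\beta B}{2n}h^2-Ch^2\Big),
\]
where $C$ is independent of $B$ since $|\nu_\pm-\nu|\le2h$. We fix $B$ so large that
\begin{equation}\label{eq:strict}
\det D^2v_h>\det D^2v\qquad\text{for }|p|\geq r_0 .
\end{equation}

We claim that $\sup_{\R^n}(v_h-v)=\max_{|p|\le r_0}(v_h-v)$. If not, choose $m$ strictly between these two numbers such that $\{v_h-v=m\}$ has measure zero. The open set $U=\{v_h>v+m\}$ is nonempty and lies in $\{|p|>r_0\}$. The subgradients of the convex function $\max\{v_h,v+m\}$ lie in $\Ob$, so its total Monge--Amp\`ere mass is at most $|\Omega|$. By \eqref{eq:strict},
\[
|\Omega|\geq\int_U\det D^2v_h+\int_{\{v_h<v+m\}}\det D^2v>\int_{\R^n}\det D^2v=|\Omega|.
\]
This contradiction proves the claim.

Since $S$ is smooth, $v_h-v\le Ch^2$ on $\{|p|\le r_0\}$, and hence on $\R^n$. On the other hand $\bd_{n+1}S(\nu)=u(x)$, where $x=Dv(p)$. So for fixed $p$ and $h\to0$,
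\[
v_h(p)-v(p)=h^2\big(\tfrac12D^2S(\nu)\zeta\cdot\zeta-Bu(x)\big)+o(h^2).
\]
We conclude that
\begin{equation}\label{eq:D2S}
D^2S(p,-1)\le C\,(1+u(x))\,I .
\end{equation}
At the point $(x,u(x))$ we have $t=|(p,-1)|^{-1}$. Therefore \eqref{eq:D2S} gives $\lambda_i^{-1}\le C(1+u)/t$ for every $i$. The upper bound follows from $\lambda_1\cdots\lambda_n=\mu t^{1/\alpha}$ and $\frac1\alpha-(n-1)=1-\kappa$.
\end{proof}

\begin{remark}[Convexity of the free boundary]
Inequality \eqref{eq:D2S} contains $D^2v\le C(1+u)I$, that is, $D^2u\geq c(1+u)^{-1}I$. Apply this to $u((1-s)\,\cdot)$ and let $s\to0$. It follows that $u$ is uniformly convex on every convex subset of $\bd\Omega$ on which it is bounded. In particular, over the relative interior of a facet, the boundary of the flat side is locally uniformly convex.
\end{remark}

\begin{lemma}[Oscillation of the normal]\label{lem:osc}
For each $H>0$ there are $\tau_0,C>0$ with the following property. Let $X,Y\in\Sigma$ have height at most $H$, and let $\nu_0=(p_0,-t_0)$ and $\nu_1=(p_1,-t_1)$ be outer unit normals at $X$ and $Y$. Put $\Delta=\nu_1-\nu_0$ and $\bar t=\max\{t_0,t_1\}$. If $0<\tau\le\tau_0$ and $\tau\geq|\Delta||X-Y|$, then
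\begin{equation}\label{eq:osc}
|\Delta|^2(\bar t+\tau)^{\kappa-1}\le C\tau .
\end{equation}
\end{lemma}

\begin{proof}
The constants in this proof depend on $H$. The function $f(\nu)=S(\nu)-X\cdot\nu$ is convex and nonnegative, and $f(\nu_0)=0$. Since $(Y-X)\cdot\nu_0\le0$,
\[
f(\nu_1)=(Y-X)\cdot\nu_1\le(Y-X)\cdot\Delta\le\tau .
\]
For $\sigma\in[0,1]$ set $\nu_\sigma=\nu_0+\sigma\Delta$ and $N_\sigma=\nu_\sigma-\tau e_{n+1}$. Then $f(\nu_\sigma)\le\tau$. Heights are nonnegative on $E$, so $S(N_\sigma)\le S(\nu_\sigma)$ and
\begin{equation}\label{eq:fbound}
0\le f(N_\sigma)\le(1+H)\tau .
\end{equation}
The point $Z_\sigma=DS(N_\sigma)$ lies on the graph over $\Omega$. By convexity,
\[
\tau\geq f(\nu_\sigma)-f(N_\sigma)\geq\tau\,(Z_\sigma-X)\cdot e_{n+1},
\]
so the height of $Z_\sigma$ is at most $H+1$.

Fix a ball $B_r(Z)\subset E$. Then $\tau\geq f(\nu_i)\geq r+(Z-X)\cdot\nu_i$ for $i=0,1$. If $\tau_0\le r/2$, this gives $(X-Z)\cdot\nu_\sigma\geq r/2$, and hence $|\nu_\sigma|\geq c$. As $\Delta$ is orthogonal to $\nu_{1/2}$, for small $\tau_0$ we obtain
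\[
c\le|N_\sigma|\le2,\qquad|\Delta\wedge N_\sigma|\geq|\Delta|\,(|\nu_{1/2}|-\tau)\geq c|\Delta| .
\]
Thus the component of $\Delta$ orthogonal to $N_\sigma$ has length at least $c|\Delta|$. For $\frac14\le\sigma\le\frac34$, the value of $t$ at $Z_\sigma$ is comparable to $\bar t+\tau$. Theorem \ref{thm:curv} now yields
\[
\frac{d^2}{d\sigma^2}f(N_\sigma)=D^2S(N_\sigma)\Delta\cdot\Delta\geq c\,|\Delta|^2(\bar t+\tau)^{\kappa-1}\qquad\text{on }[\tfrac14,\tfrac34].
\]
Together with \eqref{eq:fbound}, this gives \eqref{eq:osc}.
\end{proof}

\begin{theorem}[Regularity below the threshold]\label{thm:holder}
If $1\le\kappa<2$, then $\Sigma$ is $C^{1,\frac2\kappa-1}_{\rm loc}$. If $\kappa<1$, then $\Sigma$ is $C^2$.
\end{theorem}

\begin{proof}
By \eqref{eq:osc} we have $|\Delta|^2\le C\tau^{\min\{1,2-\kappa\}}$. Taking $X=Y$ and $\tau\to0$ shows that the normal is unique at each point, so the convex hypersurface $\Sigma$ is $C^1$. For nearby points with $\Delta\neq0$ we take $\tau=|\Delta||X-Y|$. If $\kappa\geq1$ we get $|\Delta|^\kappa\le C|X-Y|^{2-\kappa}$, which is the first assertion.

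Let $\kappa<1$, and let $X$ be a contact point. Then $t_0=0$, so $\bar t+\tau\le C|\Delta|$. Now \eqref{eq:osc} gives $|\Delta|\le C|X-Y|^{1/\kappa}$. Hence the Gauss map is differentiable at $X$, with derivative zero. Off the contact set it is smooth, and its derivative is locally bounded by $Ct^{1-\kappa}$, which tends to zero at the contact set. So the Gauss map is $C^1$.
\end{proof}

\section{Height bounds by barriers}

We fix $z\in\bd\Omega$ and use Notation \ref{not:norms}. All constants depend only on $n,\alpha,\rho$. We begin with three elementary lemmas.

\begin{lemma}[Gradient bound]\label{lem:grad}
For $x\in\Omega$ we have $u(x)\le C|Du(x)|$ and $1+|Du(x)|\le Cd(x)^{-n/\beta}$.
\end{lemma}

\begin{proof}
The first inequality follows from convexity and $\min u=0$. For the second, we may assume $p=Du(x)\neq0$. If $y\in B_{d(x)}(x)$ and the angle between $y-x$ and $p$ is at most $\pi/3$, the monotonicity of $Du$ gives $|Du(y)|\geq|p|/2$. Changing variables by \eqref{eq:main},
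\[
c\,d(x)^n\le\mu^{-1}\int_{|p'|\geq|p|/2}(1+|p'|^2)^{-\frac{n+\beta}2}dp'\le C(1+|p|)^{-\beta}.\qedhere
\]
\end{proof}

\begin{lemma}[Norms along the ray]\label{lem:norms}
For $0<s\le\sigma$ we have
\begin{equation}\label{eq:mono}
\|\xi\|_\sigma\le\|\xi\|_s\le\frac\sigma s\,\|\xi\|_\sigma .
\end{equation}
For $0<s\le1$ we have $\|\xi\|_s\approx|\xi|_{z(s)}$ and
\begin{equation}\label{eq:size}
s^{-1}|L(\xi)|\le|\xi|_{z(s)}\le(\rho s)^{-1}|\xi| .
\end{equation}
In particular, $cG_i\le G_j\le C4^{j-i}G_i$ for $i\le j$.
\end{lemma}

\begin{proof}
It suffices to treat $\sigma\le1$. The point $z(\sigma)$ lies between $0$ and $z(s)$, so $M(z(\sigma))\supset M(0)\cap M(z(s))$. Also $z(s)=(1-\frac s\sigma)z+\frac s\sigma z(\sigma)$, so $M(z(s))\supset\frac s\sigma M(z(\sigma))$. This proves \eqref{eq:mono}. The other statements follow from
\[
B_{\rho s}\subset M(z(s))\subset B_{1/\rho}\cap\{|L|<s\}.\qedhere
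\]
\end{proof}

\begin{lemma}[Growth of the sequence]\label{lem:seq}
We have $R_0\approx1$ and $(1+c)R_j\le R_{j+1}\le CR_j$. Moreover,
\begin{equation}\label{eq:schur}
s_j^{-1}R_j\,\det(A_j|_T)\le CR_j^{n+\beta}.
\end{equation}
\end{lemma}

\begin{proof}
First, $R_0^\beta=\det G_0\approx1$. Since $A_{j+1}\geq A_j$, the ratio $r=R_{j+1}/R_j$ is at least $1$. From $G_{j+1}\le CG_j$ and $\omega_jG_j\le A_j$ we get $A_{j+1}\le(1+Cr)A_j$. Hence $r^{n+\beta}\le(1+Cr)^n$, and $r\le C$.

By \eqref{eq:size} we have $G_iz\cdot z\approx s_i^{-2}$. Thus $A_jz\cdot z\le C\sum_{i\le j}R_i/s_i\le CR_j/s_j$, while $(A_{j+1}-A_j)z\cdot z\geq cR_j/s_j$. So the eigenvalues of $A_{j+1}$ relative to $A_j$ are all at least $1$, and one of them is at least $1+c$. This gives $r^{n+\beta}\geq1+c$.

Finally, an orthonormal basis of $T$ together with $z$ has determinant of absolute value $|DL|^{-1}\approx1$. The Schur complement formula in this basis gives
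\[
\det A_j\approx\det(A_j|_T)\,\min_{L(\xi)=1}A_j\xi\cdot\xi .
\]
By \eqref{eq:size}, the minimum is at least $\omega_js_j^{-2}=R_j/s_j$.
\end{proof}

For the upper bound we compare $u$ with a function which blows up on the side of a tube around the segment $[0,z_N]$. This function need not be convex.

\begin{theorem}[Upper bound]\label{thm:upper}
For every $N\geq0$ we have $1+u(z_N)\le CW_N$.
\end{theorem}

\begin{proof}
\noindent\textit{Step 1: The tube.} We use the affine coordinates $y=z(s)+\xi$, where $\xi\in T$ and $s=1-L(y)$. The linear part of this change of variables and its inverse are bounded by $C$. On $T\times(0,\infty)$ define
\[
\delta(\xi,s)=\Big(1-2\|\xi\|_s-\frac{s_{N+1}}s\Big)_+,\qquad \mathcal D=\{\delta>0,\ s<1\}.
\]
On $\overline{\mathcal D}$ we have $s_{N+1}\le s\le1$ and $|\xi|_{z(s)}\le\frac12$. So $\overline{\mathcal D}$ is a compact subset of $\Omega$. Its part in $\{s=1\}$ lies in $\frac12\Ob$, where $u\le C_1$ by Lemma \ref{lem:grad}. From \eqref{eq:mono} we get
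\begin{equation}\label{eq:delta}
0\le\delta(\xi,\sigma)-\delta(\xi,s)\le\frac{\sigma-s}s\qquad\text{for }s\le\sigma .
\end{equation}
Consequently, $\delta$ is $C_0$-Lipschitz on $\{s\geq s_j/4\}$ for the Euclidean metric $g_j=G_j|_T+s_j^{-2}ds^2$, with $C_0$ independent of $j$ and $N$.

\smallskip
\noindent\textit{Step 2: Smoothing.} Fix $c_0<\min\{\frac14,C_0^{-1}\}$. Let $\chi_{j,l}$ be the mollification of the indicator function of $\{\delta<2^{1-l}\}$ at radius $c_02^{-l}$ in the metric $g_j$. On $\{s>s_j/2\}$, it equals $1$ where $\delta\le2^{-l}$ and $0$ where $\delta\geq3\cdot2^{-l}$. Its derivatives of order $m\le2$ have $g_j$-norm at most $C2^{lm}$. Therefore $\eta_j=\sum_{l\geq0}2^{lq}\chi_{j,l}$ is smooth on $\{\delta>0,\ s>s_j/2\}$, and
\[
\eta_j\approx\delta^{-q},\qquad|D^m\eta_j|_{g_j}\le C\delta^{-q-m}\quad(m=1,2).
\]
Take a smooth partition of unity $\{\pi_j(s)\}_{j\geq0}$ on $(0,1]$ with $\operatorname{supp}\pi_j\subset(s_j/2,2s_j)$ and $|\pi_j'|\le C/s_j$. Put $\Theta=\sum_j\pi_jR_j\eta_j$. By Lemmas \ref{lem:norms} and \ref{lem:seq}, at points with $\delta>0$ and $s_{j+1}<s\le s_j$,
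\begin{equation}\label{eq:Theta}
\Theta\approx R_j\delta^{-q},\qquad|\Theta_s|\le Cs_j^{-1}R_j\delta^{-q-2},\qquad D^2_\xi\Theta\le CR_j\delta^{-q-2}\,G_j|_T .
\end{equation}

\smallskip
\noindent\textit{Step 3: The barrier.} For a constant $B$ to be chosen, let
\[
\varphi(\xi,s)=B\int_s^1\Theta(\xi,\sigma)\,d\sigma\qquad\text{on }\mathcal D .
\]
Since $\delta$ is nondecreasing in $s$, the function $\varphi$ is smooth. For the same reason, \eqref{eq:Theta} gives, when $s_{j+1}<s\le s_j$,
\begin{equation}\label{eq:phi}
-\varphi_s\geq cBR_j\delta^{-q},\qquad\varphi_{ss}\le CBs_j^{-1}R_j\delta^{-q-2},\qquad D^2_\xi\varphi\le CB\delta^{-q-2}A_j|_T .
\end{equation}
By \eqref{eq:delta},
\[
\varphi(\xi,s)\geq cB\int_s^1\Big(\delta(\xi,s)+\frac{\sigma-s}{s_{N+1}}\Big)^{-q}d\sigma .
\]
As $q>1$, it follows that $\varphi\to+\infty$ at every point of $\bd\mathcal D\cap\{s<1\}$.

\smallskip
\noindent\textit{Step 4: Comparison.} Suppose that $\sup_{\mathcal D}(u-\varphi)>C_1$. Then the supremum is attained at a point of $\mathcal D$, say with $s_{j+1}<s\le s_j$. There $u_s=\varphi_s$, $0<u_{ss}\le\varphi_{ss}$ and $0<D_\xi^2u\le D_\xi^2\varphi$. Fischer's inequality for positive definite matrices, \eqref{eq:phi} and \eqref{eq:schur} give
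\[
\det D^2u\le Cu_{ss}\det D^2_\xi u\le CB^n\delta^{-n(q+2)}R_j^{n+\beta}.
\]
On the other hand, \eqref{eq:main} and \eqref{eq:phi} give
\[
\det D^2u\geq c|u_s|^{n+\beta}\geq cB^{n+\beta}\delta^{-(n+\beta)q}R_j^{n+\beta}.
\]
The powers of $\delta$ agree, so $B^\beta\le C$. We fix $B$ large enough to exclude this. Then $u\le C_1+\varphi$ in $\mathcal D$. Since $\delta(0,\sigma)\geq\frac12$ for $\sigma\geq s_N$, we obtain $u(z_N)\le C_1+CW_N$, which also holds trivially for $N=0$. Finally, $W_N\geq R_0\geq c$.
\end{proof}

The lower barrier has to be convex on all of $\Omega$, which may be very far from symmetric about the ray. We assemble it from one function for each scale.

\begin{lemma}[Building blocks]\label{lem:blocks}
For each $j\geq0$ there are an affine function $\ell_j$ with $\ell_j(z_j)=2$ and a smooth function $\psi_j$ on $\Ob$ such that, on $\Ob$,
\begin{gather}
1\le\ell_i\le C\ell_j\quad\text{for }i\le j,\label{eq:ell}\\
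\psi_j\approx\ell_j^{-q},\qquad|D\psi_j|\le Cs_j^{-1}\ell_j^{-q-1},\qquad D^2\psi_j\geq c\,\ell_j^{-q-2}G_j .\label{eq:psi}
\end{gather}
\end{lemma}

\begin{proof}
Let $P=\{p:p\cdot(y-z_j)\le1\text{ for all }y\in\Omega\}$. Let $h_P$ be the support function of this convex body, and let $b$ be its centroid. Then $|\xi|_{z_j}=\max\{h_P(\xi),h_P(-\xi)\}$, and in particular $|b\cdot\xi|\le|\xi|_{z_j}$. Define
\[
\ell_j(y)=2-b\cdot(y-z_j).
\]
If $y\in\Ob$ and $\xi=y-z_j$, then $b\cdot\xi\le h_P(\xi)\le1$, so $\ell_j(y)\geq1$. The classical inclusion $-(P-b)\subset n(P-b)$ gives $h_P(-\xi)+b\cdot\xi\le n(1-b\cdot\xi)$. Hence
\begin{equation}\label{eq:ellnorm}
\frac{|y-z_j|_{z_j}}{n+1}\le\ell_j(y)\le2+|y-z_j|_{z_j}\qquad\text{on }\Ob .
\end{equation}
For $i\le j$, Lemma \ref{lem:norms} gives $|z_j-z_i|_{z_i}\le C$ and $|y-z_j|_{z_i}\le C|y-z_j|_{z_j}$. So \eqref{eq:ell} follows from \eqref{eq:ellnorm}.

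Write $G_j=\sum_{m=1}^nf_m\otimes f_m$ with $f_m\in\R^n$, and let $\epsilon=(2\sqrt n\,(n+1))^{-1}$. By \eqref{eq:ellnorm}, $\epsilon|f_m\cdot(y-z_j)|\le\frac12\ell_j(y)$ on $\Ob$. Set
\[
\psi_j(y)=\sum_{m=1}^n\sum_\pm\big(\ell_j(y)\pm\epsilon f_m\cdot(y-z_j)\big)^{-q}.
\]
By \eqref{eq:size} we have $|b|+|f_m|\le C/s_j$, which gives the first two statements in \eqref{eq:psi}. The third follows from
\[
D^2\psi_j\geq c\,\ell_j^{-q-2}\sum_{m,\pm}(-b\pm\epsilon f_m)\otimes(-b\pm\epsilon f_m)\geq2c\epsilon^2\,\ell_j^{-q-2}G_j .\qedhere
\]
\end{proof}

\begin{theorem}[Lower bound]\label{thm:lower}
For every $N\geq0$ we have $W_N\le C(1+u(z_N))$.
\end{theorem}

\begin{proof}
On $\Ob$ define
\[
\Psi=\sum_{j=0}^N\omega_j\psi_j,\qquad Q=\max_{0\le j\le N}R_j\ell_j^{-q}.
\]
We claim that the convex function $\Psi$ satisfies
\begin{equation}\label{eq:Psi}
\Psi\le CQ,\qquad|D\Psi|\le CQ,\qquad\det D^2\Psi\geq cQ^{n+\beta}.
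\end{equation}
The first inequality holds because $\sum s_j\le2$. For the second, fix $y\in\Ob$, and let $J_l=\{j\le N:2^l\le\ell_j(y)<2^{l+1}\}$ for $l\geq0$. Since $R_j$ grows geometrically, each nonempty $J_l$ satisfies $\sum_{J_l}R_j\le C\max_{J_l}R_j\le C2^{lq}Q(y)$. Therefore
\[
|D\Psi(y)|\le C\sum_{j\le N}R_j\ell_j(y)^{-q-1}\le C\sum_{l\geq0}2^{-l}Q(y)\le CQ(y).
\]
For the third, \eqref{eq:ell} and \eqref{eq:psi} give $D^2\Psi\geq c\,\ell_j^{-q-2}A_j$ for each $j\le N$. Hence
\[
\det D^2\Psi\geq c\,\ell_j^{-n(q+2)}R_j^{n+\beta}=c\,(R_j\ell_j^{-q})^{n+\beta}.
\]

Let $\epsilon>0$. The upper semicontinuous function $\epsilon\Psi-u$ attains its maximum over $\Ob$ at some point $y$. Since $\Psi$ is convex, $\epsilon D\Psi(y)$ is a subgradient of $u$ at $y$. So $y\in\Omega$ by Remark \ref{rmk:smooth}. At $y$ we have $Du=\epsilon D\Psi$ and $D^2u\geq\epsilon D^2\Psi$. By \eqref{eq:main} and \eqref{eq:Psi},
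\[
c\,\epsilon^nQ(y)^{n+\beta}\le C+C\epsilon^{n+\beta}Q(y)^{n+\beta}.
\]
For a fixed small $\epsilon=\epsilon(n,\alpha,\rho)$ this gives $Q(y)\le C$, and then $\Psi(y)\le C$. As $u\geq0$, we conclude that $\epsilon\Psi-u\le C$ on $\Ob$. Finally, $\ell_j(z_N)\le C\ell_N(z_N)=2C$ for $j\le N$, so $\Psi(z_N)\geq cW_N$.
\end{proof}

Theorems \ref{thm:upper} and \ref{thm:lower} together prove Theorem \ref{thm:height}. The points between the $z_N$ are covered as well. Indeed, $u$ is convex on $[0,z]$, $u(0)\le C$ and $W_{N+1}\le CW_N$, so
\begin{equation}\label{eq:between}
1+u(z(s))\approx W_N\qquad\text{for }s_{N+1}\le s\le s_N .
\end{equation}

\section{Flat sides, edges, and the volume under the translator}

We first estimate the solution of \eqref{eq:rec} in terms of volumes. Put $a_j=a(s_j)$, so that $a_j^\beta\approx s_j^{n+\beta}\det G_j$.

\begin{lemma}[Estimate of the series]\label{lem:series}
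For all $N\geq0$,
\[
c\sum_{j\le N}a_j\le W_N\le C\Big(\sum_{j\le N}a_j^\theta\Big)^{1/\theta}.
\]
\end{lemma}

\begin{proof}
We have $\omega_j^{n+\beta}=s_j^{n+\beta}\det A_j$ and $A_j\geq\omega_jG_j$. Hence $\omega_j\geq ca_j$, which is the lower bound.

For the upper bound write $k=k_*$ and $m=n-k-1\geq0$, and let $j\le N$. Let $\mathsf D$ be the mixed discriminant, that is, the symmetric multilinear form with $\mathsf D(A,\dots,A)=\det A$. On positive semidefinite matrices it is nonnegative and monotone in each argument. Thus
\[
\det A_j\le n!\sum_{i_1\le\dots\le i_n\le j}\omega_{i_1}\cdots\omega_{i_n}\mathsf D(G_{i_1},\dots,G_{i_n}).
\]
We compare every matrix with $G_l$, where $l=i_{k+1}$. By Lemma \ref{lem:norms}, we have $G_i\le CG_l$ for the first $k$ indices and $G_i\le C4^{i-l}G_l$ for the last $m$ indices. The sum over each of the first $k$ indices contributes at most $CW_N$. Since $R_i$ is increasing, the sum over each of the last $m$ indices contributes at most $C\sum_{i\le j}\omega_i4^{i-l}\le C\omega_j4^{j-l}$. Multiplying by $s_j^{n+\beta}$, we find
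\[
\omega_j^{n+\beta}\le CW_N^k\,\omega_j^m\sum_{l\le j}2^{-(n+\beta-2m)(j-l)}\,\omega_l\,a_l^\beta .
\]
By the choice of $k$, we have $n+\beta-2m=2(k+1)-(n-\beta)>0$. Put $r=n+\beta-m=k+1+\beta>1$. Dividing by $\omega_j^m$ and taking $r$-th roots gives
\[
\omega_j\le CW_N^{k/r}\sum_{l\le j}2^{-c(j-l)}(\omega_la_l^\beta)^{1/r}.
\]
We sum over $j\le N$ and apply H\"older's inequality:
\[
W_N\le CW_N^{k/r}\sum_{l\le N}(\omega_la_l^\beta)^{1/r}\le CW_N^{\frac{k+1}r}\Big(\sum_{l\le N}a_l^{\frac\beta{k+\beta}}\Big)^{\frac{k+\beta}r}.
\]
Since $1-\frac{k+1}r=\frac\beta r$, this is the upper bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:contact}]
By Lemma \ref{lem:norms}, $a(\sigma)\approx a_j\approx a_{j+1}$ on $[s_{j+1},s_j]$. So \eqref{eq:wiener} follows from \eqref{eq:between} and Lemma \ref{lem:series} when $s>0$, and by passing to the limit when $s=0$.

(i) The symmetric planar convex set $M(z(\sigma))$ has a central chord of length $2w(\sigma)$ along $T$. Its width in the perpendicular direction is comparable to $\sigma$, by \eqref{eq:size}. Hence its area is comparable to $\sigma w(\sigma)$, and $a(\sigma)\approx\sigma w(\sigma)^{-2/\beta}$.

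In the rest of the proof, the constants may depend on $z$ and $\Omega$.

(ii) Let $F$ be the $k$-dimensional linear space parallel to the given convex subset. For small $\xi\in F$ we have $z\pm\xi\in\Ob$ and $\pm\xi\in\Omega$, hence $z(s)\pm\xi\in\Omega$. So $M(z(s))$ contains a fixed ball of $F$, as well as $B_{\rho s}$. This gives
\[
|M(z(s))|\geq cs^{n-k},\qquad a(s)\le Cs^{1-\frac{n-2k}\beta}.
\]
If $2k>n-\beta$, the last exponent is positive, and \eqref{eq:wiener} gives $u(z)<\infty$. For $k=n-1$ the condition reads $\kappa>0$, which always holds. In that case $u$ is finite on a closed half-cube which is a neighborhood of $z$ in $\Ob$. A finite lower semicontinuous convex function on a polytope is continuous \cite[Theorem 10.2]{Roc}.

(iii) The normals of the facets through $z$ span $F^\perp$, and \eqref{eq:size} holds for each of the corresponding functions $L$. Together with the inclusions in (ii) and $M(z(s))\subset B_{1/\rho}$, this shows that
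\[
G_j\approx I_F\oplus4^jI_{F^\perp},\qquad a(s)\approx s^{1-\frac{n-2k}\beta}.
\]
If $2k<n-\beta$, both sides of \eqref{eq:wiener} are comparable to $a(s)$. If $2k=n-\beta$, then $\beta=1$, $k=k_*$, $\theta=\frac1{k+1}$ and $a\approx1$. So \eqref{eq:wiener} gives the upper bound $C|\log s|^{k+1}$. For the lower bound we return to \eqref{eq:rec}, which gives
\[
(2^j\omega_j)^{n+1}=\det A_j\geq cW_j^k(4^j\omega_j)^{n-k}.
\]
As $2(n-k)=n+1$, this means $\omega_j\geq cW_j^{1-\theta}$. By concavity, $W_j^\theta-W_{j-1}^\theta\geq\theta W_j^{\theta-1}\omega_j\geq c$. Hence $W_N\geq cN^{k+1}$, and we conclude by \eqref{eq:between}.
\end{proof}

Knowing the contact set, we can finish the study of the regularity.

\begin{proof}[Proof of Theorem \ref{thm:reg}]
The constants may depend on $\Omega$ and on the point considered. Part (i), and part (ii) for $\kappa<2$, are Theorem \ref{thm:holder}.

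\smallskip
\noindent\textit{Step 1: The case $\kappa=2$, and edges for $\kappa>2$.} By the description of the normals in Notation \ref{not:support}, $\Sigma$ is $C^1$ if and only if $u(z)=\infty$ at every $z$ where $\Omega$ has more than one supporting hyperplane. At such a point, \eqref{eq:size} holds for two linearly independent functions $L$. Thus $|M(z(s))|\le Cs^2$ and $a(s)^\beta\geq cs^{\kappa-2}$. If $\kappa=2$, then \eqref{eq:wiener} gives $u(z)=\infty$, and $\Sigma$ is $C^1$.

If $\kappa>2$, then $2(n-2)>n-\beta$. By Theorem \ref{thm:contact}, $u$ is finite on the relative interior of each $(n-2)$-dimensional face of a polytope. So $\Sigma$ is not $C^1$.

\smallskip
\noindent\textit{Step 2: Sharpness of the exponent $\frac2\kappa-1$.} Let $1<\kappa\le2$ and $\gamma>\frac2\kappa-1$. Choose $m$ with $\frac2\kappa<m<\min\{2,1+\gamma\}$, and let
\[
\Omega=\{|x_1|^m+|x_2|^m<1\}\times(-1,1)^{n-2},\qquad z=e_2 .
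\]
Then $|M(z(s))|\geq cs^{1+\frac1m}$, so $a(s)^\beta\le Cs^{\kappa-\frac2m}$. By \eqref{eq:wiener}, $u(z)<\infty$. Near $(z,u(z))$, the $C^1$ hypersurface $\Sigma$ is a graph $x_2=1-h$ over its tangent plane, where $h$ and $Dh$ vanish at the base point. Since $\Sigma\subset\Ob\times\R$, we have $h\geq|x_1|^m/m$. Hence $h$ is not $C^{1,\gamma}$. This completes (ii) and (iii).

\smallskip
\noindent\textit{Step 3: Regularity at a facet.} After a rigid motion of $\R^n$, we have $z=0$, and $\Omega$ agrees with $\{x_n>0\}$ near $0$. Write $x=(x',x_n)$. By Theorem \ref{thm:contact}(ii), $u$ is continuous and bounded on a closed half-cube centered at $0$. On a smaller half-cube, convexity gives
\begin{equation}\label{eq:tang}
|D_{x'}u|\le C,\qquad\bd_nu\le C .
\end{equation}
So the normal $\nu=t(Du,-1)$ satisfies $|\nu+e_n|\le Ct$ there. The same inequality holds at the contact points, where $\nu=-e_n$. For two points of $\Sigma$ above this half-cube we therefore have $|\Delta|\le C\bar t$ in Lemma \ref{lem:osc}. If they are close, we take $\tau=|\Delta||X-Y|$. Since $\kappa\geq1$, we obtain $|\Delta|^\kappa\le C|X-Y|$, as claimed.

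\smallskip
\noindent\textit{Step 4: Sharpness at a facet.} Suppose that $\Sigma$ is $C^{1,\gamma}$ near $(0,u(0))$, where $0<\gamma\le1$. There it is a graph $x_n=h(x',x_{n+1})$, where $h\geq0$ vanishes at the base point. Near a zero, a nonnegative $C^{1,\gamma}$ function satisfies $|Dh|\le Ch^{\gamma/(1+\gamma)}$. To see this, move a distance $c|Dh|^{1/\gamma}$ in the direction of $-Dh$.

We have $t\le|Dh|$, and $u$ is continuous at $0$. Hence $t\le Cx_n^{\gamma/(1+\gamma)}$ on the graph over a small half-cube. By \eqref{eq:tang}, for a fixed small $r$ and all small $s$, the map $Du$ sends $\{|x'|<r,\ 0<x_n<s\}$ into
\[
\big\{|p'|\le C,\ |p_n|\geq cs^{-\frac\gamma{1+\gamma}}\big\}.
\]
Integrating \eqref{eq:dual} over this set and using $n+\beta-1=\kappa+1$, we get $s\le Cs^{(\kappa+1)\gamma/(1+\gamma)}$. Letting $s\to0$ shows that $\gamma\le\frac1\kappa$.
\end{proof}

We end with the integrability needed in \cite{CCD2}. Its proof uses only Lemma \ref{lem:grad}.

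\begin{theorem}[Finite volume]\label{thm:volume}
If $\alpha>\frac{n+1}{n+2}$, and in particular if $\alpha=1$, then $\int_\Omega u\le C(n,\alpha,\rho)$.
\end{theorem}

\begin{proof}
By Lemma \ref{lem:grad} we have $u\le C$ on $\frac12\Omega$. Hence $u(x)\le C+C\int_{1/2}^1|Du(\tau x)|\,d\tau$ for $x\in\Omega$. If $y\in\tau\Omega$, then $d(y)\geq(1-\tau)\rho$. Integrating in $x$, and then using Lemma \ref{lem:grad} and \eqref{eq:main}, we obtain
\[
\int_\Omega u\le C+C\int_\Omega d\,|Du|\le C+C\int_\Omega(1+|Du|)^{1-\frac\beta n}\le C+C\int_{\R^n}(1+|p|)^{1-\frac\beta n-n-\beta}dp .
\]
The last integral converges when $\beta>\frac n{n+1}$, that is, when $\alpha>\frac{n+1}{n+2}$.
\end{proof}

\end{document}
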